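\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setenumerate[1]{label=\normalfont(\alph*)}

\newcommand{\D}{\operatorname{D}^{\sf b}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
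\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\title{Split algebras from categorical absorptions of cone singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalck and Pavic absorb a cone singularity of a projective variety by a square-zero extension of the endomorphism algebra of an exceptional collection, and they ask whether this extension can fail to split. We prove that it splits in every dimension, because the exceptional collection determines a retraction onto the exceptional divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a projective variety of dimension $d$ with a single singular point $s$. A finite dimensional algebra $A$ \emph{absorbs} the singularity if there is a semiorthogonal decomposition
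\[
\D(X)=\langle\, \D(A),\ \cC\,\rangle
\]
in which $\cC$ consists of perfect complexes. Such decompositions have been constructed for many surfaces with cyclic quotient singularities (Kawamata \cite{Ka1}, Karmazyn--Kuznetsov--Shinder \cite{KKS}), for many nodal threefolds (see Kuznetsov--Shinder \cite{KS}), and for $\mathbb P(1,1,1,3)$ (Kawamata \cite{Ka2}).

Kalck and Pavic \cite{KP} treat anticanonical cone singularities in all dimensions. Let $Y\to X$ be the blow up of $s$, and let $Z$ be its exceptional divisor. They assume that a suitable full exceptional collection of $\cO_Z^\perp\subset\D(Z)$ lifts to $Y$. If $E$ is the endomorphism algebra of the collection, then the singularity is absorbed by a square-zero extension
\begin{equation}\label{eq:intro}
0\to I\to A\to E\to 0 .
\end{equation}
The algebra $E$ and the bimodule $I$ are computed on $Z$. The class of the extension is constructed on $Y$, and could a priori vary with $X$. The following is left open in \cite[Remark~1.13]{KP}.
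\begin{quote}
Is there a variety $X$ for which $A$ differs from the trivial extension $E\ltimes I$?
\end{quote}
We show that there is none.

\begin{theorem}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:answer} for details]\label{thm:intro}
For every variety $X$ and every exceptional collection satisfying the hypotheses of Kalck and Pavic, the extension \eqref{eq:intro} splits. Hence $A\simeq E\ltimes I$ depends only on $Z$ and on the collection in $\cO_Z^\perp$.
\end{theorem}

Splitting was known for $d\le 3$, and when $X$ is itself the projective cone over a very strong Fano variety with a collection of sheaves \cite[Theorem~1.12]{KP}. From dimension $4$ on, it does not follow from algebra alone. For the singularity $\frac14(1,1,1,1)$, the extensions of $E$ by $I$ form a space of dimension at least $189$ (\S\ref{subsec:examples}). By \cite[Proposition~1.11]{KP}, Theorem~\ref{thm:intro} identifies $A$ in all cases with a truncation of the $(d-1)$-Calabi--Yau completion of $E$. Like the question, the theorem concerns decompositions that come from a lift of $\cO_Z^\perp$; we make no claim about other decompositions.

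The reason for the splitting is geometric. The projection of a point $z\in Z$ to $\cO_Z^\perp$ is a shift of the ideal sheaf of $z$. A lift of $\cO_Z^\perp$ therefore deforms these ideal sheaves over $Y$, and this gives a retraction of a Zariski neighborhood of $Z$ onto $Z$ (Proposition~\ref{prop:retraction}). As in \cite{Ka1,Ka2,KKS,KP}, the algebra $A$ is the endomorphism algebra of an object built by extensions. The retraction allows us to build that object functorially, and functoriality provides the section $E\to A$.

The argument applies to any singularity resolved by one smooth Fano divisor of dimension at least $2$ with ample conormal bundle. The resolution need not be crepant. We also do not assume that the singularity is a cone, since this follows from the existence of the lift (Corollary~\ref{cor:cone}).

\subsection*{Notations and conventions}
\begin{itemize}
\item The base field $\Bbbk$ is algebraically closed of characteristic zero.
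\item $\D(X)$ is the bounded derived category of coherent sheaves, and $\Perf(X)$ is its subcategory of perfect complexes. For an algebra $A$, we write $\D(A)$ for the bounded derived category of finite dimensional right modules.
\item Pullbacks, pushforwards, tensor products and the dual $(-)^\vee$ are derived.
\item In a semiorthogonal decomposition $\langle\mathcal T_1,\mathcal T_2\rangle$ we have $\Hom(\mathcal T_2,\mathcal T_1)=0$. We put $F^\perp=\{G:\RHom(F,G)=0\}$, and define ${}^\perp F$ similarly.
\item A triangulated subcategory is \emph{thick} if it is closed under direct summands.
\item An exceptional collection is \emph{strong} if the direct sum $L$ of its members satisfies $\Hom(L,L[i])=0$ for $i\ne0$.
\end{itemize}

\section{Kernels on a Fano variety}\label{sec:kernels}

Let $Z$ and $W$ be smooth projective varieties. A kernel $K\in\D(Z\times W)$ defines the functor
\[
\D(Z)\to\D(W),\qquad F\mapsto \pr_{W*}(K\otimes \pr_Z^*F).
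\]
This functor sends $\cO_z$ to the restriction $K_z$ of $K$ to $\{z\}\times W$. Convolution of kernels is written $K_2\circ K_1$, in the order of composition of functors. A distinguished triangle of kernels gives a distinguished triangle for each $F$, naturally in $F$.

\begin{theorem}[{To\"en \cite[Theorem~8.15]{To}}]\label{thm:toen}
Isomorphism classes of kernels in $\D(Z\times W)$ correspond bijectively to isomorphism classes of dg quasi-functors between the standard enhancements of $\D(Z)$ and $\D(W)$.
\end{theorem}

From now on, $Z$ is a smooth Fano variety of dimension $n\geq2$, and $M$ is an ample line bundle on $Z$. Kodaira vanishing gives
\begin{equation}\label{eq:kodaira}
H^i(Z,M^k)=0\qquad(i>0,\ k\ge0).
\end{equation}
In particular, every line bundle on $Z$ is exceptional.

\begin{definition}
Let $\cA=M^\perp=\cO_Z^\perp\otimes M\subset\D(Z)$, and let $\cI_\Delta$ be the ideal sheaf of the diagonal in $Z\times Z$. We denote by $\mathsf p$ and $\sR$ the endofunctors of $\D(Z)$ with kernels
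\[
P=\cI_\Delta\otimes(M^{-1}\boxtimes M)[1]\qquad\text{and}\qquad G=\cI_\Delta\otimes(\cO_Z\boxtimes M).
\]
\end{definition}

The ideal sequence of the diagonal gives natural triangles
\begin{gather}
\RHom(M,F)\otimes M\to F\to \mathsf pF,\label{eq:p}\\
\sR F\otimes M^{-1}\to\RG(F)\otimes\cO_Z\to F.\label{eq:R}
\end{gather}
Thus $\mathsf p$ is the projection onto $\cA$ that is left adjoint to the inclusion. Up to a shift, $\sR$ is a rotation functor in the sense of Kuznetsov \cite{Ku2}.

\begin{lemma}\label{lem:rotation}\leavevmode
\begin{enumerate}
\item The functor $\sR$ takes values in $\cA$, and $P\circ G\simeq G$.
\item If $M=\omega_Z^{-1}$, then $\sR|_\cA\simeq\mathsf S_\cA^{-1}[n-1]$, where $\mathsf S_\cA$ is the Serre functor of $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\RG$ to \eqref{eq:R} gives $\RHom(M,\sR F)=0$. Hence the morphism $G\to P\circ G$ induced by $\cO_\Delta\to P$ is an isomorphism on each $\{z\}\times Z$. This proves (a).

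We have $\mathsf S_\cA^{-1}F\simeq\mathsf p(F\otimes\omega_Z^{-1})[-n]$ by adjunction, and $\mathsf p(F\otimes M)\simeq\sR F[1]$ by comparing kernels. This proves (b).
\end{proof}

\section{Resolutions with a Fano exceptional divisor}\label{sec:resolutions}

We fix the following situation. Let $X$ be a normal projective variety of dimension $d=n+1$, and let $s\in X$. Let $\pi\colon Y\to X$ be a resolution, with $Y$ projective, which is an isomorphism over $X\setminus\{s\}$. We assume that the reduced fiber over $s$ is a divisor $\iota\colon D\hookrightarrow Y$, identified with $Z$ in such a way that
\[
\cO_Y(-D)|_D\simeq M.
\]
The structure sheaf of the thickening $kD$ has a filtration with quotients $\cO_Z,M,\dots,M^{k-1}$. By \eqref{eq:kodaira} and the theorem on formal functions, $\pi_*\cO_Y\simeq\cO_X$.

Descent statements of the next kind are well known; compare \cite{Ku1,KKS}. We include a proof in the form we need.

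\begin{lemma}\label{lem:descent}
Let $F\in\D(Y)$ satisfy $\iota^*F\in\langle\cO_Z\rangle$. Then $\pi_*F$ is perfect, and $\pi^*\pi_*F\to F$ is an isomorphism. Consequently, $\pi_*$ induces an isomorphism
\[
\RHom_Y(F,F')\simeq\RHom_X(\pi_*F,\pi_*F')\qquad\text{for every }F'\in\D(Y).
\]
\end{lemma}

\begin{proof}
The last statement follows from the others by adjunction. These are clear over $X\setminus\{s\}$. By flat base change and $\pi_*\cO_Y\simeq\cO_X$, it suffices to show that the pullback of $F$ to
\[
\widehat Y=Y\times_X\Spec\widehat\cO_{X,s}
\]
is an iterated extension of shifts of $\cO_{\widehat Y}$.

We prove this for every $F\in\D(\widehat Y)$ such that $\iota^*F$ is a finite direct sum of shifts of $\cO_Z$, by induction on the number of summands. If there are none, then the support of $F$ misses $D$. It is then empty, since $\widehat Y$ is proper over a local scheme.

Otherwise, choose a summand $\cO_Z[-a]$ with $a$ maximal. By \eqref{eq:kodaira}, we have $H^{a+1}(Z,\iota^*F\otimes M^k)=0$ for $k\ge1$. The restriction maps
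\[
H^a(F|_{(k+1)D})\to H^a(F|_{kD})
\]
are therefore surjective. By the theorem on formal functions, the inclusion of the summand lifts to a morphism $\cO_{\widehat Y}[-a]\to F$. The restriction of its cone to $D$ has one summand fewer.
\end{proof}

\begin{definition}
A \emph{lift} of $\cA$ is a full triangulated subcategory $\cB\subset\D(Y)$ such that $\iota^*$ restricts to an equivalence $\cB\to\cA$.
\end{definition}

Since $\iota^!\simeq\iota^*(-)\otimes M^{-1}[-1]$, it is the same to require that $\iota^!$ restrict to an equivalence $\cB\to\cO_Z^\perp$. The latter is the formulation used in \cite{KP}.

\begin{lemma}\label{lem:lift}
Let $\cB$ be a lift of $\cA$.
\begin{enumerate}
\item There is a kernel $K\in\D(Z\times Y)$ with $K|_{Z\times D}\simeq P$ whose functor takes values in $\cB$. The restriction $\Phi\colon\cA\to\cB$ of this functor is inverse to $\iota^*$.
\item $\RHom_Y(B(D),B')=0$ for all $B,B'\in\cB$.
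\item For $F\in\cA$, the cone of $\Phi F\to(\Phi F)(D)$ is $\iota_*(F\otimes M^{-1})$. The induced morphism $\pi_*\Phi F\to\pi_*((\Phi F)(D))$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
On dg enhancements, $\iota^*\colon\cB\to\cA$ is a quasi-equivalence, so it has an inverse quasi-functor $\Phi$. Let $K$ be the kernel of $\Phi\circ\mathsf p$ given by Theorem~\ref{thm:toen}. Its restriction to $Z\times D$ is a kernel of $\iota^*\Phi\mathsf p\simeq\mathsf p$, and so is isomorphic to $P$. This proves (a).

Part (b) follows from the triangle
\[
\RHom_Y(B(D),B')\to\RHom_Y(B,B')\to\RHom_Z(\iota^*B,\iota^*B'),
\]
in which the second arrow is an isomorphism.

For (c), tensor $\Phi F$ with $0\to\cO_Y\to\cO_Y(D)\to\iota_*M^{-1}\to0$, and use $\RG(F\otimes M^{-1})=0$.
\end{proof}

\section{Absorptions and square-zero extensions}\label{sec:KP}

Let $E$ be a finite dimensional algebra, and let $I$ be a finite dimensional $E$-bimodule. A \emph{square-zero extension} of $E$ by $I$ is a surjection of algebras $A\to E$ whose kernel has square zero and is identified with $I$ as a bimodule. Such extensions are classified by the Hochschild cohomology group $\HH^2(E,I)$. The extension \emph{splits} if the surjection has an algebra section. In that case, $A$ is the trivial extension
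\[
E\ltimes I=E\oplus I,\qquad (e,x)(e',x')=(ee',\,ex'+xe').
\]

We now state the result of Kalck and Pavic. Let $L_1,\dots,L_m$ be a full exceptional collection in a category with Serre functor $\mathsf S$. Extend it to all integer indices by $L_{i+m}=\mathsf S^{-1}L_i[n-1]$. The collection is \emph{geometric of type $(m,n)$} if $\Hom(L_i,L_j[l])=0$ for all $i<j$ and $l\ne0$.

\begin{theorem}[{\cite[Assumption~1.7, Theorems~1.8 and~1.10]{KP}}]\label{thm:KP}
Let $Z$ be a smooth Fano variety of dimension $d-1$ with a projectively normal anticanonical embedding. Let $X$ be a projective variety whose only singular point $s$ is formally isomorphic to the vertex of the anticanonical cone over $Z$. Let $\pi\colon Y\to X$ be the blow up of $s$. Assume that $Y$ carries an exceptional collection $\mathcal E_1,\dots,\mathcal E_m$ such that
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item the collection is geometric of type $(m,d-1)$ in the category it generates;
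\item $\iota^!$ restricts to an equivalence $\langle\mathcal E_1,\dots,\mathcal E_m\rangle\to\cO_Z^\perp$.
\end{enumerate}
Then $\D(X)=\langle\D(A),\cC\rangle$ with $\cC\subset\Perf(X)$, where $A$ is a square-zero extension of $E=\End(\bigoplus_i\mathcal E_i)$ by the bimodule $\mathsf S_E^{-1}(E)[d-2]$.
\end{theorem}

The component $\D(A)$ comes from the subcategory of $\D(Y)$ generated by the $\mathcal E_i$ and their images under an autoequivalence that leaves $\pi_*$ unchanged \cite[Remark~1.9 and Definition~2.1]{KP}. It is thus the thick subcategory of $\D(X)$ generated by the objects $\pi_*\mathcal E_i$.

The next lemma shows that splitting can be detected from this category. It spares us a comparison of tilting objects.

\begin{lemma}\label{lem:split}
Let $A$ be a square-zero extension of $E$ by $I$. If $\D(A)$ is triangle equivalent to $\D(E\ltimes I)$, then the extension splits.
\end{lemma}

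\begin{proof}
Write $A=E\oplus I$ as a vector space. Its multiplication is $\mu+c$, where $\mu$ is the multiplication of $E\ltimes I$ and $c\colon E\otimes E\to I$ is a Hochschild cocycle. Let $A_t$ be the algebra with multiplication $\mu+tc$. Then $A_0=E\ltimes I$, and rescaling $I$ gives $A_t\simeq A$ for $t\ne0$.

Every finite dimensional algebra $B$ satisfies
\[
\dim\Der(B)=\dim\HH^1(B)+\dim B-\dim\HH^0(B).
\]
Hochschild cohomology is a derived invariant (Rickard \cite{Ri1,Ri2}). Hence $\dim\Der(A_t)$ is independent of $t$. The spaces $\Der(A_t)$ are the kernels of a linear map depending polynomially on $t$, so they form a vector bundle over the affine line.

Let $\delta_0\in\Der(A_0)$ be zero on $E$ and the identity on $I$. It extends to a family of derivations $\delta_0+t\delta_1+\cdots$ of $A_t$. For $e,e'\in E$, the coefficient of $t$ in the Leibniz rule gives
\[
c(e,e')+\delta_1(ee')=\delta_1(e)\,e'+e\,\delta_1(e'),
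\]
with products taken in $A_0$. Thus $c$ is the coboundary of the $I$-component of $\delta_1|_E$.
\end{proof}

The invariants used in this proof are the same for an algebra and its opposite. The use of left modules in \cite{KP} therefore makes no difference.

\section{Split extensions from retractions}\label{sec:main}

We return to the situation of \S\ref{sec:resolutions}. Fix a lift $\cB$ of $\cA$, and let $K$ and $\Phi$ be as in Lemma~\ref{lem:lift}.

\subsection{Near the exceptional divisor}

The first step is to show that $\Phi$ is a pullback near $D$, up to a line bundle. We use the familiar determinant argument that identifies deformations of an ideal sheaf with deformations of a subscheme; compare \cite[\S2]{PT}. This is where the assumption $n\ge2$ is needed.

\begin{proposition}\label{prop:retraction}
There are a Zariski open set $U\subset Y$ containing $D$, a morphism $r\colon U\to Z$ with $r\circ\iota=\mathrm{id}_Z$, and a line bundle $N$ on $U$, such that
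\[
K|_{Z\times U}\simeq(\mathrm{id}\times r)^*P\otimes\pr_U^*N .
\]
\end{proposition}

\begin{proof}
Put $\cK=K\otimes\pr_Z^*M[-1]$, so that
\[
\cK|_{Z\times D}\simeq\cI_\Delta\otimes(\cO_Z\boxtimes M).
\]
Let $t$ be a local equation of $D$. Since $Z$ is proper, every neighborhood of $Z\times D$ contains one of the form $Z\times U$. We shrink $U$ as needed.

\emph{Step 1: $\cK$ is a sheaf of rank one.}
The sheaf $\mathcal H^i(\cK)/t\mathcal H^i(\cK)$ injects into $\mathcal H^i(\cK|_{Z\times D})$, which is zero for $i\neq0$. By Nakayama's lemma, $\cK$ is a sheaf on $Z\times U$. At a point of $(Z\times D)\setminus\Delta$, its derived fiber is one dimensional and lies in degree zero. Hence $\cK$ is invertible near such a point.

\emph{Step 2: $\cK$ is a twisted ideal sheaf.}
The reflexive hull $\cL$ of $\cK$ is a line bundle, because $Z\times U$ is smooth. Let $u\colon\cK\to\cL$ be the natural map. Its restriction
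\[
u_D\colon\cI_\Delta\otimes(\cO_Z\boxtimes M)\to\cL|_{Z\times D}
\]
is an isomorphism away from $\Delta$. The diagonal has codimension $n\ge2$ in $Z\times D$. So $\cL|_{Z\times D}\simeq\cO_Z\boxtimes M$, and $u_D$ is identified with the natural inclusion.

The image of $u$ has no $t$-torsion, so $\ker u/t\ker u$ injects into $\ker u_D=0$. After shrinking $U$, the map $u$ is injective. Thus $\cK\simeq\cI_\Gamma\otimes\cL$ for a closed subscheme $\Gamma\subset Z\times U$. The cokernel of $u_D$ shows that $\Gamma\cap(Z\times D)=\Delta$ as schemes. Its injectivity shows that $t$ is a nonzerodivisor on $\cO_\Gamma$.

\emph{Step 3: $\Gamma$ is a graph.}
The projection $\Gamma\to U$ is proper, and its fiber over each point of $D$ is a single reduced point. After shrinking $U$, it is a closed immersion. By Step~2, $\Gamma$ has dimension $n+1$ along $\Delta$. Since $U$ is integral of dimension $n+1$, the projection is an isomorphism. Hence $\Gamma$ is the graph of a morphism $r\colon U\to Z$ with $r\circ\iota=\mathrm{id}_Z$. As $\cO_\Delta$ is flat over the second factor, $\cI_\Gamma\simeq(\mathrm{id}\times r)^*\cI_\Delta$.

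Finally, $\cL$ is trivial on $Z\times\{z\}$ for $z\in D$, and $H^1(Z,\cO_Z)=0$. By cohomology and base change, we may assume that $\cL\simeq\pr_U^*\cL_0$ for a line bundle $\cL_0$ on $U$. Take $N=\cL_0\otimes r^*M^{-1}$.
\end{proof}

Combined with the standard linearization argument, which goes back to Grauert \cite{Gr}, the retraction determines the singularity.

\begin{corollary}\label{cor:cone}
If $\cA$ has a lift, then $\widehat\cO_{X,s}\simeq\prod_{k\ge0}H^0(Z,M^k)$.
\end{corollary}

\begin{proof}
Let $J=\cO_Y(-D)$. The retraction makes each $\cO_Y/J^k$ an $\cO_Z$-algebra. We lift the isomorphism $M\to J/J^2$ successively to $\cO_Z$-linear maps $M\to J/J^k$. The obstruction to passing from $k$ to $k+1$ lies in
\[
\Ext^1(M,M^k)=H^1(Z,M^{k-1})=0 .
\]
The resulting compatible algebra maps $\operatorname{Sym}M/(M^k)\to\cO_Y/J^k$ are isomorphisms, since they are so on graded pieces. Now apply the theorem on formal functions.
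\end{proof}

\subsection{Passing to the whole variety}

We can now state the main theorem in full.

\begin{theorem}\label{thm:main}
Let $\pi\colon Y\to X$ be as in \S\ref{sec:resolutions}, with $\dim X\ge3$, and let $\cB$ be a lift of $\cA$. Let $L$ be the direct sum of a full strong exceptional collection in $\cA$, and assume that $\Hom(L,\sR L[i])=0$ for $i\neq0$. Put
\[
E=\End(L),\qquad I=\Hom(L,\sR L),
\]
with bimodule structure $e\cdot x\cdot e'=\sR(e)\circ x\circ e'$. Let $\cP\subset\D(X)$ be the thick subcategory generated by $\pi_*\cB$. Then there is a perfect complex $T\in\cP$ such that
\begin{enumerate}
\item $\End(T)\simeq E\ltimes I$, and $\Hom(T,T[i])=0$ for $i\ne0$;
\item $\RHom(T,-)$ gives an equivalence $\cP\simeq\D(E\ltimes I)$;
\item $\D(X)=\langle\cP,\cC\rangle$ for a subcategory $\cC\subset\Perf(X)$.
\end{enumerate}
\end{theorem}

The main point is to extend the triangle \eqref{eq:R} from $D$ to $Y$ as a triangle of functors.

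\begin{proposition}\label{prop:extension}
There are an exact functor $\Psi\colon\cA\to\D(Y)$ and distinguished triangles
\[
(\Phi\sR F)(D)\to\Psi F\to\Phi F,
\]
natural in $F\in\cA$, such that $\iota^*\Psi F\simeq\RG(F)\otimes\cO_Z$.
\end{proposition}

\begin{proof}
Put $P'=G\circ P$ and $K'=K\circ P'$. These are kernels of $\sR\mathsf p$ and $\Phi\sR\mathsf p$. By Lemma~\ref{lem:rotation}(a), we have $P\circ P'\simeq P'$, and hence $K'|_{Z\times D}\simeq P'$. Convolving the ideal sequence of the diagonal with $P$ gives a triangle
\[
P'\otimes(\cO_Z\boxtimes M^{-1})\to\cO_{Z\times Z}\circ P\to P
\xrightarrow{\ \varepsilon\ }P'\otimes(\cO_Z\boxtimes M^{-1})[1].
\]
It suffices to extend $\varepsilon$ to a morphism $\tilde\varepsilon\colon K\to K'(D)[1]$ on $Z\times Y$. Indeed, the kernel $\operatorname{Cone}(\tilde\varepsilon)[-1]$ then restricts to $\cO_{Z\times Z}\circ P$ on $Z\times D$, and it defines the required functor.

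Let $H=K^\vee\otimes K'$. The obstruction to extending $\varepsilon$ is its image under the connecting map
\[
\partial\colon H^1\bigl(Z\times D,\,H(D)|_{Z\times D}\bigr)\to H^2(Z\times Y,\,H)
\]
of the sequence $0\to\cO_Y\to\cO_Y(D)\to\cO_D(D)\to0$. We prove that $\partial=0$.

\emph{Step 1: the obstruction is detected on $D$.}
The derived fiber of $\pr_{Z*}(H(-D))$ at $z\in Z$ is $\RHom_Y(K_z(D),K'_z)$. Both $K_z$ and $K'_z$ lie in $\cB$, so this fiber vanishes by Lemma~\ref{lem:lift}(b). Hence $\pr_{Z*}(H(-D))=0$, and $H(-D)$ has no cohomology. The restriction map
\[
\rho\colon H^2(Z\times Y,\,H)\to H^2(Z\times D,\,H|_{Z\times D})
\]
is therefore an isomorphism. The composite $\rho\partial$ is the connecting map obtained by tensoring $H$ with the quotient sequence
\begin{equation}\label{eq:2D}
0\to\cO_D\to\cO_{2D}(D)\to\cO_D(D)\to0 .
\end{equation}

\emph{Step 2: the retraction kills it.}
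Take $U$, $r$ and $N$ as in Proposition~\ref{prop:retraction}. By base change and $P\circ P'\simeq P'$, we also have
\[
K'|_{Z\times U}\simeq(\mathrm{id}\times r)^*P'\otimes\pr_U^*N.
\]
The line bundle $N$ cancels in $H$, which gives
\[
H|_{Z\times U}\simeq(\mathrm{id}\times r)^*(P^\vee\otimes P').
\]
The restriction of $r$ to $2D$ is finite. By the projection formula, $\rho\partial$ is the connecting map obtained by tensoring $P^\vee\otimes P'$, along the second factor, with the pushforward of \eqref{eq:2D}:
\[
0\to\cO_Z\to r_*\cO_{2D}(D)\to M^{-1}\to0 .
\]
This sequence of $\cO_Z$-modules splits, since $H^1(Z,M)=0$. Thus $\rho\partial=0$, and $\partial=0$.
\end{proof}

Define functors $\cA\to\D(X)$ by
\[
\Theta=\pi_*\circ\Phi,\qquad\sT=\pi_*\circ\Psi .
\]
By Lemma~\ref{lem:descent}, the values of $\sT$ are perfect. By Lemma~\ref{lem:lift}(c), Proposition~\ref{prop:extension} gives natural triangles
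\begin{equation}\label{eq:T}
\Theta\sR F\xrightarrow{\ j_F\ }\sT F\xrightarrow{\ q_F\ }\Theta F .
\end{equation}
In particular, $\sT F\in\cP$.

\begin{lemma}\label{lem:hom}
For $F,F'\in\cA$, the map
\[
\Hom_Z(F,F')\to\Hom_X(\sT F,\Theta F'),\qquad f\mapsto\Theta(f)\circ q_F,
\]
is bijective.
\end{lemma}

\begin{proof}
It is the composite
\[
\Hom(F,F')\to\Hom(\Phi F,\Phi F')\to\Hom(\Psi F,\Phi F')\to\Hom(\sT F,\Theta F').
\]
The three maps are bijective by Lemma~\ref{lem:lift}(a), Lemma~\ref{lem:lift}(b) and Lemma~\ref{lem:descent}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T=\sT L$ and $\Lambda=\End(T)$, and write $j=j_L$, $q=q_L$.

(a) Apply $\Hom(T,-)$ to \eqref{eq:T} with $F=L$. By Lemma~\ref{lem:hom} and the hypotheses on $L$, we get $\Hom(T,T[i])=0$ for $i\ne0$, together with an exact sequence
\[
0\to I\xrightarrow{\ \alpha\ }\Lambda\xrightarrow{\ \varphi\ }E\to0 .
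\]
Here $\alpha(x)=j\circ\Theta(x)\circ q$, and $\varphi$ is characterized by $q\circ a=\Theta(\varphi(a))\circ q$.

Since $\sT$ is a functor, $e\mapsto\sT(e)$ is an algebra homomorphism $E\to\Lambda$. It is a section of $\varphi$ by naturality of $q$. The equality $q\circ j=0$ gives $\alpha(x)\alpha(x')=0$. Naturality of $j$ and $q$ gives
\[
\sT(e)\,\alpha(x)\,\sT(e')=\alpha(\sR(e)\circ x\circ e').
\]
Hence $(e,x)\mapsto\sT(e)+\alpha(x)$ is an isomorphism of algebras $E\ltimes I\to\Lambda$.

(b) By (a), the dg endomorphism algebra of $T$ is quasi-isomorphic to $\Lambda$. Since $T$ is perfect and $X$ is projective, we obtain a functor
\[
h=\RHom(T,-)\colon\D(X)\to\D(\Lambda).
\]
It is bijective on $\Hom(F,F')$ whenever $F$ lies in the thick subcategory generated by $T$. We show that the same holds for $F=\Theta L$.

The algebra $E$ has finite global dimension. Therefore
\[
\cA^{\le0}=\{F\in\cA:\Hom(L,F[i])=0\text{ for }i>0\}
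\]
consists of the finite iterated extensions of direct summands of the objects $L[l]$, $l\geq0$. It contains $\sR L$, so it is preserved by $\sR$. Thus $\sR^kL\in\cA^{\le0}$ for all $k\geq0$.

Put $Q_k=\Theta(\sR^kL)[k]$, and choose $c$ such that $\Theta L$ has no cohomology sheaves above degree $c$. Then $Q_k$ has none above degree $c-k$. By Lemma~\ref{lem:hom}, $h(Q_k)$ has no cohomology above degree $-k$. The triangles \eqref{eq:T} for $L,\sR L,\dots,\sR^{k-1}L$ combine into a triangle
\[
F_k\to\Theta L\to Q_k,
\]
where $F_k$ is an iterated extension of the objects $\sT(\sR^lL)[l]$, $0\le l<k$. As $L$ generates $\cA$, the object $F_k$ lies in the thick subcategory generated by $T$. For fixed $F'\in\D(X)$ and large $k$, the degree bounds give
\[
\Hom(\Theta L,F')\simeq\Hom(F_k,F')\simeq\Hom(hF_k,hF')\simeq\Hom(h\Theta L,hF').
\]

The object $\Theta L$ generates $\cP$ as a thick subcategory, so $h|_\cP$ is fully faithful. Its essential image is thick, since $\cP$ is idempotent complete. The image contains $h(\Theta L)$, which is $E$ with $\Lambda$ acting through $\varphi$. Since $I^2=0$, every simple $\Lambda$-module is an $E$-module, and so has a finite resolution by projective $E$-modules. Hence the image is all of $\D(\Lambda)$.

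(c) By Lemma~\ref{lem:lift}(b), the category $\widetilde\cB=\langle\cB,\cB(D)\rangle$ is generated by an exceptional collection. Thus $\D(Y)=\langle\widetilde\cB,{}^\perp\widetilde\cB\rangle$. By Lemma~\ref{lem:lift}(c),
\[
\iota_*(\cO_Z^\perp)\subset\widetilde\cB\qquad\text{and}\qquad\pi_*\widetilde\cB\subset\cP .
\]
Every $F\in{}^\perp\widetilde\cB$ therefore satisfies $\iota^*F\in{}^\perp(\cO_Z^\perp)=\langle\cO_Z\rangle$. By Lemma~\ref{lem:descent}, $\pi_*$ identifies ${}^\perp\widetilde\cB$ with a thick subcategory $\cC\subset\Perf(X)$, and $\Hom(\cC,\cP)=0$.

The subcategory $\langle\cP,\cC\rangle$ is thick, because both components are thick and the decomposition triangles are functorial. It contains $\pi_*\D(Y)$. In particular, it contains $\Perf(X)$ and the skyscraper sheaf $\cO_s=\pi_*\iota_*\cO_Z$. By \cite[Proposition~2.7]{Or}, every object of $\D(X)/\Perf(X)$ is a direct summand of the image of a complex supported on the singular locus. Hence $\langle\cP,\cC\rangle=\D(X)$.
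\end{proof}

\begin{corollary}\label{cor:answer}
Under the hypotheses of Theorem~\ref{thm:KP}, the extension $A\to E$ splits, and
\[
A\simeq E\ltimes\mathsf S_E^{-1}(E)[d-2].
\]
\end{corollary}

\begin{proof}
If $d=2$, then $Z=\mathbb P^1$ and $E=\Bbbk$, so there is nothing to prove. Let $d\ge3$. We are in the situation of \S\ref{sec:resolutions} with $M=\omega_Z^{-1}$, and $\cB=\langle\mathcal E_1,\dots,\mathcal E_m\rangle$ is a lift of $\cA$. Put $L=\bigoplus_i\iota^*\mathcal E_i$.

By Lemma~\ref{lem:rotation}(b), $\sR\simeq\mathsf S_\cA^{-1}[d-2]$ on $\cA$. Since the collection is geometric of type $(m,d-1)$, the object $L$ satisfies the hypotheses of Theorem~\ref{thm:main}, and $I\simeq\mathsf S_E^{-1}(E)[d-2]$ as bimodules. Thus $A$ is a square-zero extension of $E$ by $I$, and
\[
\D(A)\simeq\cP\simeq\D(E\ltimes I).
\]
It splits by Lemma~\ref{lem:split}.
\end{proof}

\subsection{Examples}\label{subsec:examples}

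Consider first the singularity $\frac1d(1,\dots,1)$ of dimension $d=n+1$. Here $Z=\mathbb P^n$ and $M=\cO(d)$. Take $L=\cO(1)\oplus\dots\oplus\cO(n)$, and put $V=H^0(\mathbb P^n,\cO(1))$. The triangle \eqref{eq:R} shows that $\RHom(L,\sR L)$ lies in degree zero, and gives
\[
E=\bigoplus_{1\le a\le b\le n}S^{b-a}V,\qquad
I=\bigoplus_{1\le a,b\le n}\ker\bigl(S^{d-a}V\otimes S^bV\to S^{d-a+b}V\bigr).
\]
The algebra $E\ltimes I$ absorbs this singularity on every $X$ for which $\cA$ has a lift.

For $d\ge4$, there are many other extensions of $E$ by $I$. To count them, let $P^!=L^\vee\boxtimes_EL$ be the kernel of the right adjoint projection onto $\cA$. It fits into a triangle
\[
P^!\to\cO_\Delta\to(\omega_Z\boxtimes\cO_Z)[n],
\]
and adjunction gives $\HH^i(E,I)\simeq\Ext^i(P^!,G)$. Since $G$ is a sheaf, the group $\Ext^i((\omega_Z\boxtimes\cO_Z)[n],G)$ vanishes for $i<n$. So the map
\[
\Ext^2(\cO_\Delta,G)\to\HH^2(E,I)
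\]
is injective for $n\ge3$ and bijective for $n\ge4$. We also have $\Ext^i(\cO_\Delta,\cO_Z\boxtimes M)=0$ for $i<n$. For $n\ge3$, the ideal sequence of the diagonal then gives
\[
\Ext^2(\cO_\Delta,G)\simeq\Ext^1(\cO_\Delta,\cO_\Delta\otimes M)\simeq H^0(\mathbb P^n,T_{\mathbb P^n}(d)).
\]
By the Euler sequence,
\[
\dim\HH^2(E,I)\ \ge\ d\binom{2d}{d-1}-\binom{2d-1}{d-1}\qquad(d\ge4),
\]
with equality for $d\ge5$. For $d=4$, the right hand side is $189$. By Corollary~\ref{cor:answer}, only the zero class occurs in Theorem~\ref{thm:KP}.

Corollary~\ref{cor:cone} also gives an obstruction to lifting that is not visible on the pair $(Z,M)$. Consider the threefold singularity
\[
f=x^3+y^3+z^3+w^3+xyzw=0 .
\]
One blow up resolves it, with $Z$ the Fermat cubic surface and $M=\omega_Z^{-1}$. The ideal $(f,\partial f)$ contains elements with initial forms $x^2,y^2,z^2,w^2$, and it contains $xyzw$ by Euler's relation. So the Tjurina number is at most $15$, while that of the cone over $Z$ is $16$. Hence $\cO_Z^\perp$ has no lift to the blow up of any projective threefold whose only singularity is this one. For the projective cone over $Z$, a lift is given by pullback along the ruling of the blow up.

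\end{document}
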